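# Least energy solutions of sublinear Neumann problems in balls and annuli are odd and unique up to rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the least energy solutions of $-\Delta u=|u|^{q-2}u$, $\partial_\nu u=0$, in every ball and annulus of $\mathbb R^N$, for all $N\ge2$ and $1\le q<2$. There is exactly one up to rotation. It is odd across a hyperplane, and that hyperplane is its nodal set. We deduce this from a stronger result, which identifies the sharp constant and all extremals of the $L^q$–$L^2$ Poincaré–Wirtinger inequality on these domains.

## 1. Introduction

Let $N\ge2$, $1\le q<2$ and $f(t)=|t|^{q-2}t$ with $f(0)=0$, so that $f=\operatorname{sgn}$ when $q=1$. Let $\Omega\subset\mathbb R^N$ be an annulus $\{a<|x|<1\}$ or the unit ball, in which case we put $a=0$. By scaling, the choice of outer radius loses no generality. Consider

$$-\Delta u=f(u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega, \tag{1}$$

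with energy

$$\varphi(u)=\frac12\int_\Omega|\nabla u|^2-\frac1q\int_\Omega|u|^q .$$

Let $\mathcal N$ be the set of $v\in H^1(\Omega)$ with $\|v\|_q=\min_{c\in\mathbb R}\|v+c\|_q$. For $q>1$ this means $\int f(v)=0$. For $q=1$ it means that $0$ is a median of $v$, which is the set called $\mathcal M$ in [PW]. Every solution of (1) belongs to $\mathcal N$.

### Previous results

Parini and Weth [PW, Theorems 1.1 and 1.2] proved that $\varphi$ attains its minimum on $\mathcal N$ and that the minimizers are the least energy solutions of (1). They showed that these solutions have zero sets of measure zero, are foliated Schwarz symmetric, and are nonradial when $\Omega$ is a ball.

Unique continuation and the local structure of nodal sets were later treated for arbitrary solutions by Soave–Weth [SW], Rüland [R] and Soave–Terracini [SoT]. Saldaña and Tavares [ST1, Corollary 1.4] proved nonradiality in annuli for $q>1$. They record the case $q=1$ in annuli as an open problem [ST2, Sections 1 and 5]. To my knowledge, "foliated Schwarz symmetric and nonradial" is the best previous description of the global shape.

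For the related inequality $\|v-v_\Omega\|_q\le C\|\nabla v\|_2$ in a ball, where $v_\Omega$ is the mean of $v$, Girão and Weth [GW] studied $q\ge2$. They proved that extremals are odd and essentially unique for $q$ close to $2$, and are not odd for large $q$ when $N=2$. Zhang [Z] proved that oddness fails for $N=3$ and $q$ close to $6$.

### New results

For a unit vector $e$, put $R_ex=x-2(x\cdot e)e$ and $\Omega_e^+=\Omega\cap\{x\cdot e>0\}$. Problem (1) has exactly one solution $U_e$ that satisfies $U_e\circ R_e=-U_e$ and is positive in $\Omega_e^+$ (Section 2). The functions $U_e$ are the rotations of $U:=U_{e_1}$.

**Theorem 1.** *Let $N\ge2$, $1\le q<2$, and let $\Omega$ be any ball or annulus. The minimizers of $\varphi$ on $\mathcal N$, and hence the least energy solutions of (1), are exactly the functions $U_e$, $|e|=1$.*

*In particular, the least energy solution is unique up to rotation and is odd across a hyperplane through the origin. Its zero set is the intersection of that hyperplane with $\Omega$, and it has exactly two nodal domains.*

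On radial domains this replaces the qualitative conclusions of both main theorems of [PW] by a complete classification. It also settles the open problem of [ST2]. It follows from the next theorem.

**Theorem 2.** *Under the same assumptions, every $v\in H^1(\Omega)$ satisfies*

$$\|v-v_\Omega\|_q\le\|U\|_q^{1-q/2}\,\|\nabla v\|_2 .$$

*Equality holds if and only if $v=bU_e+c$ with $b,c\in\mathbb R$ and $|e|=1$.*

**Corollary 3.** *In the unit disc, the sharp inequality for $q=1$ is*

$$\Big(\int|v-v_\Omega|\Big)^2\le\frac{7\zeta(3)+6-\pi^2}{2\pi}\int|\nabla v|^2 ,$$

*and the least energy of (1) for $q=1$ is $-(7\zeta(3)+6-\pi^2)/(4\pi)=-0.3616\ldots$*

For comparison, [PW] gives the upper bound $-\pi/18=-0.1745\ldots$ for this energy.

### Method

The proof has three steps.

1. On each centred sphere, $U$ bounds the modulus of continuity of every solution (Section 2). This is in the spirit of the two-point estimates of Andrews and Clutterbuck [AC].
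2. A modulus of continuity bound on a sphere gives an $L^q$ bound that is exact for $U$, with an error quadratic in the spherical mean (Section 3). The pairing of levels used here is modelled on the one-dimensional Korneichuk–Stechkin lemma [K].
3. The Dirichlet energy of the spherical mean absorbs this error (Sections 4 and 5).

**Notation.** We write $x=r\omega$ with $\omega\in S^{N-1}$, and $t=\omega_1$. The average over $\omega$ is $\langle\cdot\rangle$. We put $\Omega^+=\Omega^+_{e_1}$, and "odd" means odd in $x_1$ unless stated otherwise. By standard elliptic regularity, all solutions below lie in $W^{2,p}(\Omega)$ for every $p<\infty$, and hence in $C^1(\overline\Omega)$.

## 2. The odd solution and a two-point estimate

For bounded odd $g$, let $Kg$ be the odd solution of $-\Delta w=g$, $\partial_\nu w=0$. The operator $K$ preserves order on $\Omega^+$. It is continuous from $L^p$ to $C^1(\overline\Omega)$ for $p>N$.

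If $q=1$, set $U=K(\operatorname{sgn}x_1)$. If $q>1$, let $U$ minimize $\varphi$ among odd functions. This minimum is negative, and we may replace $U$ by $|U|\operatorname{sgn}x_1$. In both cases $U$ solves (1). By the strong maximum principle and Hopf's lemma,

$$U>0\ \text{ on }\overline\Omega\cap\{x_1>0\},\qquad \partial_1U>0\ \text{ on }\Omega\cap\{x_1=0\}. \tag{2}$$

**Lemma 4.** *Let $w=Kg$, where $g$ is bounded and odd and $g\le w^{q-1}$ on $\Omega^+\cap\{w>0\}$. Then $w\le U$ in $\Omega^+$.*

*Proof.* We use the argument of Brezis and Oswald [BO]. Put $D=\{x\in\Omega^+:w>U\}$, $w_\varepsilon=w+\varepsilon$ and $U_\varepsilon=U+\varepsilon$. Test the equation for $w$ with $1_D(w_\varepsilon^2-U_\varepsilon^2)/w_\varepsilon$, test the equation for $U$ with $1_D(w_\varepsilon^2-U_\varepsilon^2)/U_\varepsilon$, and subtract. This gives

$$0\le\int_D(w_\varepsilon^2+U_\varepsilon^2)\Big|\nabla\log\frac{w_\varepsilon}{U_\varepsilon}\Big|^2\le\int_D\Big(\frac{w^{q-1}}{w_\varepsilon}-\frac{U^{q-1}}{U_\varepsilon}\Big)(w_\varepsilon^2-U_\varepsilon^2).$$

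The last integrand is bounded above uniformly for $\varepsilon\le1$. Fatou's lemma gives $0\le\int_D(w^{q-2}-U^{q-2})(w^2-U^2)$. This integrand is negative on the open set $D$, so $D$ is empty. ∎

The proof applies with any odd solution that is positive in $\Omega^+$ in place of $U$. So there is only one such solution. In particular $U$ is axially symmetric, and we write $U=U(r,t)$.

**Lemma 5.** *Let $u$ solve $-\Delta u=f(u)-\lambda$, $\partial_\nu u=0$, for some constant $\lambda$. For $a<r<1$ and $\omega,\omega'\in S^{N-1}$,*

$$|u(r\omega)-u(r\omega')|\le 2U\big(r,\tfrac12|\omega-\omega'|\big). \tag{3}$$

*If equality holds for some such $r$ and some $\omega\ne\omega'$, then $u-u\circ R_e=2U_e$ for some $e$.*

*Proof.* For $b>c$ we have

$$f(b)-f(c)\le2\Big(\frac{b-c}2\Big)^{q-1}.$$

This is clear for $q=1$. For $q>1$ it holds because $f'$ is even and decreasing on $(0,\infty)$.

Hence $w=\frac12(u-u\circ R_e)$ satisfies $-\Delta w\le w^{q-1}$ where $w>0$, and $-\Delta w\le0$ where $w\le0$. Lemma 4 gives $w\le U_e$ in $\Omega_e^+$. It follows that $U_e-w$ is nonnegative and superharmonic in the connected set $\Omega^+_e$. So it is either positive there or identically zero.

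Now take $e=(\omega-\omega')/|\omega-\omega'|$. Then $R_e\omega=\omega'$ and $\omega\cdot e=\frac12|\omega-\omega'|$. Both claims follow, after exchanging $\omega$ and $\omega'$ if necessary. ∎

**Lemma 6.** *For each $r$, the function $U(r,t)$ is nondecreasing in $t$, and $U(r,t)/t$ is nonincreasing for $t\in(0,1]$.*

*Proof.* Among bounded odd functions $g(r,t)$, let $\mathcal C_1$ be the cone of those nondecreasing in $t$. Let $\mathcal C_2$ be the cone of those for which $g/t$ is nonnegative and nonincreasing on $(0,1]$. We first show that $K\mathcal C_i\subset\mathcal C_i$.

Every $g\in\mathcal C_i$ is an $L^p$ limit, for any $p<\infty$, of finite sums $\sum\eta_j(r)P_j(t)$ with $0\le\eta_j\in C_c^\infty(a,1)$ and polynomials $P_j\in\mathcal C_i$. Indeed, averaging over short intervals in $r$ reduces this to functions of $t$. For $\mathcal C_1$, approximate by a continuous odd nondecreasing function, and then by its Bernstein polynomials on $[-1,1]$. For $\mathcal C_2$, write $g=tZ(t^2)$, truncate and smooth the monotone function $Z$, and take its Bernstein polynomials on $[0,1]$.

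It therefore suffices to treat such sums. Expansion in zonal harmonics shows that $w=Kg$ is then an odd polynomial in $t$. Its coefficients are smooth on $[a,1]\setminus\{0\}$ and satisfy the Neumann condition. In the ball they tend to $0$ as $r\to0$, because $w(0)=0$.

For $i=1$, put $Y=w_t$ with $t\in[-1,1]$. For $i=2$, put $Y=-\partial_s(w/t)$ with $s=t^2\in[0,1]$. The spherical Laplacian acts on zonal functions as $(1-t^2)\partial_t^2-(N-1)t\partial_t$. Differentiating $-\Delta w=g$ therefore gives

$$Y_{rr}+\frac{N-1}rY_r+\frac1{r^2}\mathcal L_iY\le0,$$

where

$$\mathcal L_1=(1-t^2)\partial_t^2-(N+1)t\,\partial_t-(N-1),$$

$$\mathcal L_2=4s(1-s)\partial_s^2+\big(10-(2N+12)s\big)\partial_s-3(N+1).$$

Suppose $Y$ has a negative minimum. At the minimum point $r>0$, $Y_r=0$ and $Y_{rr}\ge0$; on $\partial\Omega$ this uses the Neumann condition. Also $\mathcal L_iY>0$ there. This remains true at the endpoints of the angular interval, where the second order coefficient vanishes and the drift points inward. This is a contradiction, so $Y\ge0$ and $K\mathcal C_i\subset\mathcal C_i$.

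For $q=1$ we are done, since $\operatorname{sgn}t\in\mathcal C_1\cap\mathcal C_2$. For $q>1$, the map $g\mapsto f(g)$ preserves both cones. Put $u_0=M\operatorname{sgn}t$ and $u_{k+1}=Kf(u_k)$, with $M$ so large that $U\le u_0$ and $u_1\le u_0$ in $\Omega^+$. In $\Omega^+$ the sequence decreases and stays above $U$. Its limit is an odd solution that is positive in $\Omega^+$, so it equals $U$. Hence $U\in\mathcal C_1\cap\mathcal C_2$. ∎

## 3. An inequality on the sphere

Set

$$\kappa=\frac q2-\frac{2-q}{2N}.$$

**Proposition 7.** *Let $\Phi:[0,1]\to[0,\infty)$ be continuous, nondecreasing, and positive on $(0,1]$. Suppose that $v\in C(S^{N-1})$ satisfies*

$$|v(\omega)-v(\omega')|\le2\Phi\big(\tfrac12|\omega-\omega'|\big)\quad\text{for all }\omega,\omega'. \tag{4}$$

*Then*

$$\langle|v|^q\rangle\le\langle\Phi(|\omega_1|)^q\rangle+\kappa\,\frac{\langle v\rangle^2}{\langle\Phi(|\omega_1|)^{2-q}\rangle}. \tag{5}$$

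*If $\langle v\rangle=0$ and equality holds in (5), then equality holds in (4) for some $\omega\ne\omega'$.*

*Proof.* Put $n=N-1$ and

$$M(s_+,s_-)=2\Big(\frac{s_+^{1/n}+s_-^{1/n}}2\Big)^n\qquad(s_\pm\ge0).$$

This function is concave and homogeneous of degree one. It satisfies $2^{1-n}(s_++s_-)\le M\le s_++s_-$.

**Step 1: isoperimetry.** Let $S(\theta)$ be the normalized measure of a cap of angular radius $\theta$, and let $\theta(\cdot)$ be its inverse. Since $S'$ is proportional to $\sin^{n-1}\theta$, the function $S^{1/n}$ is concave on $[0,\pi]$. For $n=1$ it is linear. For $n\ge2$, concavity is equivalent to

$$n\cos\theta\int_0^\theta\sin^{n-1}\tau\,d\tau\le\sin^n\theta,$$

which holds because $\cos\theta\le\cos\tau$ for $\tau\le\theta$.

Define $\Psi(\sigma)=\Phi(\cos\theta(\sigma/2))$ for $\sigma\in[0,1]$. This is the decreasing rearrangement of $\Phi(|\omega_1|)$. Let $v^*$ be the decreasing rearrangement of $v$ on $[0,1]$.

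Let $s_\pm>0$ with $s_++s_-\le1$. The closed sets $E_+=\{v\ge v^*(s_+)\}$ and $E_-=\{v\le v^*(1-s_-)\}$ have measures at least $s_+$ and $s_-$. By the isoperimetric inequality on the sphere, the geodesic $\delta$-neighbourhood of $E_+$ has measure at least $S(\min\{\theta(s_+)+\delta,\pi\})$. So the geodesic distance between $E_+$ and $E_-$ is at most $\pi-\theta(s_+)-\theta(s_-)$.

Hence there are $\omega\in E_+$ and $\omega'\in E_-$ with

$$\tfrac12|\omega-\omega'|\le\cos\frac{\theta(s_+)+\theta(s_-)}2\le\cos\theta\Big(\frac{M(s_+,s_-)}2\Big),$$

where the second inequality uses the concavity of $S^{1/n}$. For these points,

$$v^*(s_+)-v^*(1-s_-)\le v(\omega)-v(\omega')\le2\Phi\big(\tfrac12|\omega-\omega'|\big)\le2\Psi\big(M(s_+,s_-)\big). \tag{6}$$

**Step 2: a two-point inequality.** Let $\epsilon=\pm1$ be a random sign with mean $\xi$, and put $\beta=M(\frac{1+\xi}2,\frac{1-\xi}2)$. We claim that

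$$\mathbb E\Big|k+\frac{\epsilon-\xi}\beta\Big|^q\le1+\kappa k^2\qquad\text{for all }k\in\mathbb R. \tag{7}$$

Let $\alpha=\frac12+\frac1{2n}\in(\frac12,1]$. If $\xi=\tanh\tau$, then $\beta=\cosh^n(\tau/n)/\cosh\tau$. The function $\tau^{-2}\log\cosh\tau$ decreases in $|\tau|$, so $\cosh^n(\tau/n)\ge(\cosh\tau)^{1/n}$. Thus $\beta\ge(1-\xi^2)^{1-\alpha}$, and so

$$\frac{1-\xi^2}{\beta^2}\le1,\qquad\frac{1-\xi^2}\beta\le(1-\xi^2)^\alpha\le1-\alpha\xi^2 .$$

These inequalities also hold for $\xi=\pm1$.

Put $T=k+(\epsilon-\xi)/\beta$. Then $\mathbb ET^2\le1+k^2$. Since $T$ is a function of $\epsilon$,

$$\mathbb E|T|=\max\{|\mathbb ET|,|\mathbb E(\epsilon T)|\}\le\max\{|k|,\ |k\xi|+1-\alpha\xi^2\}\le1+\frac{k^2}{4\alpha}.$$

Finally, $|T|^q\le(2-q)|T|+(q-1)T^2$ and $\frac{2-q}{4\alpha}+q-1=\kappa$. This proves (7).

**Step 3: pairing the levels.** Let $g=f(v^*)$, $\bar g=\int_0^1g$ and $G(s)=\int_0^s(g-\bar g)$. The function $G$ is concave and vanishes at $0$ and $1$.

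There is a nested family of intervals $[s_+(y),1-s_-(y)]$, $0\le y\le1$, of length $1-y$, such that $G$ takes the same value at both endpoints. To obtain it, take the sets $\{G\ge c\}$ for $0\le c\le\max G$, then shrink the last one symmetrically to its midpoint, and parametrize by length.

The functions $s_\pm$ are nondecreasing, positive for $y>0$, and satisfy $s_++s_-=y$. They are therefore Lipschitz, and we write $s_\pm'=(1\pm\xi(y))/2$.

Now let $y$ be uniformly distributed on $[0,1]$. Given $y$, let $\epsilon=\pm1$ with probabilities $s'_\pm(y)$. Define

$$V=v^*(s_+(y))\ \text{ if }\epsilon=1,\qquad V=v^*(1-s_-(y))\ \text{ if }\epsilon=-1 .$$

By change of variables, $V$ has the same distribution as $v$. The same change of variables gives, for every $y$,

$$\int_0^y\big[s_+'\,(g(s_+)-\bar g)+s_-'\,(g(1-s_-)-\bar g)\big]=G(s_+(y))-G(1-s_-(y))=0 .$$

Hence

$$\mathbb E[f(V)\mid y]=\bar g\quad\text{a.e.} \tag{8}$$

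With $d(y)=\frac12\big(v^*(s_+)-v^*(1-s_-)\big)\ge0$ we have

$$V=\mathbb E[V\mid y]+d\,(\epsilon-\xi).$$

Since $g$ is nonincreasing, we also have

$$\chi(y):=\mathbb E[f(V)(\epsilon-\xi)\mid y]=\tfrac12(1-\xi^2)\big(g(s_+)-g(1-s_-)\big)\ge0 .$$

**Step 4: comparison.** Put $\beta(y)=M(s_+',s_-')\in[2^{1-n},1]$ and

$$\sigma(y)=\int_0^y\beta,\qquad\tilde\sigma(y)=1-\int_0^y(1-\beta).$$

For $0<y<1$, define $Z(y)>0$ by

$$Z^q=\beta\,\Psi(\sigma)^q+(1-\beta)\,\Psi(\tilde\sigma)^q .$$

The functions $\sigma$ and $\tilde\sigma$ sweep out $[0,\sigma(1)]$ and $[\sigma(1),1]$ with speeds $\beta$ and $1-\beta$. Using also the concavity of the power $(2-q)/q\le1$, we obtain

$$\mathbb EZ^q=\int_0^1\Psi^q,\qquad\mathbb EZ^{2-q}\ge\int_0^1\Psi^{2-q}. \tag{9}$$

Jensen's inequality gives $\sigma\le M(s_+,s_-)$. So (6) yields

$$d\le\Psi\big(M(s_+,s_-)\big)\le\Psi(\sigma)\le\beta^{-1/q}Z\le Z/\beta. \tag{10}$$

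Define

$$k(y)=\frac{\langle v\rangle\,Z(y)^{1-q}}{\mathbb EZ^{2-q}},\qquad X=Z\Big(k+\frac{\epsilon-\xi}\beta\Big).$$

The variable $X$ is bounded, and $\mathbb E[Zk]=\langle v\rangle=\mathbb EV$. By (8) and (10),

$$\mathbb E[f(V)(X-V)]=\bar g\,\big(\mathbb E[Zk]-\mathbb EV\big)+\mathbb E[(Z/\beta-d)\chi]=\mathbb E[(Z/\beta-d)\chi]\ge0 .$$

By convexity, $|X|^q\ge|V|^q+qf(V)(X-V)$. Applying (7) conditionally on $y$, we get

$$\mathbb E|V|^q+q\,\mathbb E[(Z/\beta-d)\chi]\le\mathbb E|X|^q\le\mathbb E[Z^q(1+\kappa k^2)]=\mathbb EZ^q+\frac{\kappa\langle v\rangle^2}{\mathbb EZ^{2-q}} .$$

Together with (9), this proves (5).

Finally, suppose that $\langle v\rangle=0$ and that equality holds in (5). Then $\mathbb E[(Z/\beta-d)\chi]=0$. On the other hand, (8) gives $\mathbb E[d\chi]=\mathbb E[f(V)V]=\mathbb E|V|^q>0$. So $d=Z/\beta>0$ for some $y\in(0,1)$. For this $y$, every inequality in (10) and (6) is an equality. The points $\omega,\omega'$ in (6) are distinct because $d>0$. ∎

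## 4. A lower bound for the odd solution

Put

$$W(r)=\langle|U(r\omega)|^{2-q}\rangle,\qquad\mu_p=\langle|\omega_1|^p\rangle,\qquad c_N=N\mu_1^2,\qquad\rho(r)=\frac{(q+1)r-r^{q+1}}q .$$

We have $c_2=8/\pi^2$, $c_3=3/4$, $c_4=64/(9\pi^2)$ and $c_5=45/64$. Moreover $c_N\ge2/\pi$ for every $N$. Indeed, a standard Gaussian vector $\gamma\in\mathbb R^N$ satisfies $\sqrt{2/\pi}=\mathbb E|\gamma_1|=\mu_1\mathbb E|\gamma|\le\mu_1\sqrt N$.

**Lemma 8.** *For $a<r<1$,*

$$W(r)\ge\frac{c_N}{N+q}\,\rho(r)^{2-q}.$$

*Proof.* Let $A(r)=N\langle U(r\omega)\omega_1\rangle$, and fix $r$. On the hemisphere $\{t>0\}$, the function $(U-At)t$ has mean zero. By Lemma 6, it is nonnegative for $t<t_0$ and nonpositive for $t>t_0$, for some $t_0\in(0,1)$. If $k$ is nonincreasing, then $(U-At)\,t\,(k(t)-k(t_0))\ge0$. So $(U-At)\,t\,k(t)$ has nonnegative mean on the hemisphere.

For $0<p\le1$, write $U^p-(At)^p=(U-At)k_p(t)$, where

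$$k_p(t)=p\int_0^1\big(\tau U+(1-\tau)At\big)^{p-1}d\tau .$$

Put $k_0=0$. By Lemma 6, each $k_p$ is nonincreasing. Taking $k=k_{q-1}$ and $k=k_{2-q}/t$ gives

$$\langle f(U)\omega_1\rangle\ge\mu_qA^{q-1},\qquad W\ge\mu_{2-q}A^{2-q}. \tag{11}$$

Let $\mathcal D=-\partial_r^2-\frac{N-1}r\partial_r+\frac{N-1}{r^2}$. Projecting (1) onto $\omega_1$ shows that $A$ is $C^2$ on $[a,1]\setminus\{0\}$, satisfies the Neumann condition, and obeys

$$\mathcal DA=N\langle f(U)\omega_1\rangle\ge N\mu_qA^{q-1}.$$

Direct computation gives $\mathcal D\rho=(N+q)r^{q-1}$. Also $\rho\ge r$, $\rho'(1)=0$, and $\rho'>0$ on $[0,1)$.

By (2), $\delta:=\inf A/\rho$ is positive. Put $\delta'=\frac{N\mu_q}{N+q}\delta^{q-1}$ and $Y=A-\delta'\rho$. Then $\mathcal DY\ge0$ and $Y'(1)=0$. In the ball $Y(0)=0$, and in the annulus $Y'(a)<0$.

A negative minimum of $Y$ would therefore occur at a point $r>0$ with $Y'=0$ and $Y''\ge0$. At such a point $\mathcal DY<0$, which is impossible. Hence $Y\ge0$. This means $\delta\ge\delta'$, that is, $\delta^{2-q}\ge N\mu_q/(N+q)$.

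By (11),

$$W\ge\frac{N\mu_q\mu_{2-q}}{N+q}\rho^{2-q}.$$

Finally, $\mu_q\mu_{2-q}\ge\mu_1^2$ by the Cauchy–Schwarz inequality. ∎

## 5. A radial inequality

Let $j_p$ be the first positive zero of the Bessel function $J_p$. We use three classical facts.

* The first nonzero radial Neumann eigenvalue of the unit ball in $\mathbb R^d$ is $j_{d/2}^2$.
* The tabulated values [AS] give $j_1>3.83$, $j_{3/2}>4.49$, $j_2>5.13$, $j_{5/2}>5.76$, $j_3>6.38$, $j_4>7.58$ and $j_5>8.77$.
* The function $p\mapsto j_p$ is concave on $[0,\infty)$ [E]. Since $j_p>p$, it follows that $j_p-p$ is nondecreasing.

**Lemma 9.** *If $z$ is a radial Lipschitz function with $\int_\Omega z=0$, then*

$$\int_\Omega z^2\le L_0\int_\Omega|\nabla z|^2,\qquad\int_\Omega\frac{z^2}r\le L_1\int_\Omega|\nabla z|^2,$$

*where*

$$L_0=\frac1{j_{N/2}^2},\qquad L_1=\frac4{j_{N-1}^2}+\frac2{(N-1)N(N+1)(N+2)} .$$

*Proof.* Let $I=\int_a^1z'^2r^{N-1}dr$. If $a>0$, extend $z$ to $[0,a]$ by the constant $z(a)$. The radial Neumann inequality in dimension $N$ gives $\min_c\int_a^1(z-c)^2r^{N-1}dr\le L_0I$. This is the first claim.

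After the substitution $r=s^2$, the same inequality in dimension $2N-2$ gives

$$\min_c\int_a^1(z-c)^2r^{N-2}dr\le\frac4{j_{N-1}^2}\,I .$$

The left side equals $\int_a^1z^2r^{N-2}dr-Q$, where

$$Q=\frac{N-1}{1-a^{N-1}}\Big(\int_a^1z\,r^{N-2}dr\Big)^2 .$$

To bound $Q$, set

$$b=\frac N{N-1}\cdot\frac{1-a^{N-1}}{1-a^N},\qquad F(r)=r^{1-N}\int_a^r(1-bs)s^{N-2}ds .$$

Then $F(1)=0$, and $F\ge0$ because $1-bs$ is decreasing. Since $z$ has mean zero, integration by parts gives

$$\int_a^1z\,r^{N-2}dr=-\int_a^1z'F\,r^{N-1}dr .$$

Explicitly, $F=\frac1{N-1}-\frac bNr-Cr^{1-N}$ with $C=\frac{a^{N-1}}{N-1}-\frac{ba^N}N\ge0$. So $F$ is concave, and $F'(1)=1-b$ gives $F\le(b-1)(1-r)$. Moreover,

$$(N-1)(b-1)=1-\frac{Na^{N-1}(1-a)}{1-a^N}\le1-a^{N-1}.$$

By the Cauchy–Schwarz inequality,

$$Q\le\frac{I}{N-1}\int_0^1(1-r)^2r^{N-1}dr=\frac{2I}{(N-1)N(N+1)(N+2)} .$$

This proves the second claim. ∎

**Proposition 10.** *Every radial Lipschitz function $z$ with $\int_\Omega z=0$ satisfies*

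$$\frac{4\kappa}q\int_\Omega\frac{z^2}W\le0.99\int_\Omega|\nabla z|^2 .$$

*Proof.* For $0<r\le1$,

$$\frac1\rho-\frac q{(q+1)r}=\frac{q\,r^{q-1}}{(q+1)(q+1-r^q)}\le\frac1{q+1}.$$

Hölder's inequality gives $\int z^2\rho^{q-2}\le(\int z^2/\rho)^{2-q}(\int z^2)^{q-1}$. By Lemmas 8 and 9, it therefore suffices to show that

$$\Gamma:=\frac{2(N+q)}{c_N}\Big(1-\frac{2-q}{qN}\Big)\Big(\frac{qL_1+L_0}{q+1}\Big)^{2-q}L_0^{q-1}\le0.99 .$$

The quantity $\Gamma$ is nondecreasing in $L_0$ and $L_1$, so we may replace them by upper bounds.

**The case $N\ge6$.** Here $j_{N/2}\ge N/2+3.38$ and $j_{N-1}\ge N+2.77$. So we may use

$$L_0'=\frac4{(N+6.76)^2},\qquad L_1'=\frac4{(N+2.77)^2}+\frac2{(N-1)N(N+1)(N+2)} .$$

By the weighted AM–GM inequality, the product of the last two factors of $\Gamma$ is at most $\vartheta L_1'+(1-\vartheta)L_0'$, where $\vartheta=\frac{q(2-q)}{q+1}\le\frac12$. Since $L_0'\le L_1'$, this is at most $\frac12(L_0'+L_1')$. Using $c_N\ge2/\pi$, we get

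$$\Gamma\le\frac\pi2\Big[\frac{4(N+2)}{(N+6.76)^2}+\frac{4(N+2)}{(N+2.77)^2}+\frac2{(N-1)N(N+1)}\Big].$$

Each term decreases for $N\ge6$. Evaluating at $N=6$ gives $\Gamma\le\frac\pi2(0.1966+0.4161+0.0096)<0.98$.

**The cases $2\le N\le5$.** The constants in the table below satisfy $c_N\ge c$, $L_0\le L$ and $L_1\le\ell L$. Hence $\Gamma\le H(q)$, where

$$H(q)=\frac{2L}c\,(N+q)\Big(1+\frac1N-\frac2{qN}\Big)h(q)^{2-q},\qquad h(q)=\frac{q\ell+1}{q+1}.$$

The function $\log H$ is concave on $[1,2]$. Indeed, the factors $N+q$ and $1+\frac1N-\frac2{qN}$ are positive and concave. Also $\log h$ is increasing and concave, so

$$\big((2-q)\log h\big)''=(2-q)(\log h)''-2(\log h)'\le0 .$$

We bound $\log H$ by its tangent line at $q=4/3$, where

$$H(\tfrac43)=\frac{2L}c\Big(N+\frac43\Big)\Big(1-\frac1{2N}\Big)\Big(\frac{4\ell+3}7\Big)^{2/3},$$

$$(\log H)'(\tfrac43)=\frac3{3N+4}+\frac9{8N-4}+\frac{6(\ell-1)}{7(4\ell+3)}-\log\frac{4\ell+3}7 .$$

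| $N$ | $c$ | $L$ | $\ell$ | $H(4/3)$ | $(\log H)'(4/3)$ lies in |
|---|---|---|---|---|---|
| 2 | 0.81 | 0.0682 | 5.25 | $<0.96$ | $(-0.04,-0.02)$ |
| 3 | 0.75 | 0.0500 | 3.40 | $<0.86$ | $(-0.07,-0.05)$ |
| 4 | 0.72 | 0.0380 | 2.75 | $<0.79$ | $(-0.09,-0.07)$ |
| 5 | 0.70 | 0.0302 | 2.40 | $<0.73$ | $(-0.09,-0.07)$ |

In each case $H(q)\le0.96\,e^{0.09/3}<0.99$ for all $q\in[1,2]$. ∎

## 6. Proofs of the main results

**Proposition 11.** *The minimizers of $\varphi$ on $\mathcal H=\{v\in H^1(\Omega):\int_\Omega v=0\}$ are exactly the functions $U_e$.*

*Proof.* Since $q<2$, the functional $\varphi$ is coercive and weakly lower semicontinuous on $\mathcal H$. So minimizers exist. Let $u$ be any of them.

By convexity of $|\cdot|^q$,

$$\varphi(v)\le\frac12\int|\nabla v|^2-\frac1q\int|u|^q-\int f(u)(v-u),$$

with equality at $v=u$. So $u$ also minimizes the right side over $v\in\mathcal H$. Therefore, also when $q=1$, there is a constant $\lambda$ such that

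$$-\Delta u=f(u)-\lambda,\qquad\partial_\nu u=0. \tag{12}$$

Testing (12) with $u$ gives $\int|\nabla u|^2=\int|u|^q$, and hence $\varphi(u)=-(\frac1q-\frac12)\int|u|^q$. The same identities hold for $U\in\mathcal H$. By minimality,

$$\int|u|^q\ge\int|U|^q. \tag{13}$$

Let $z(r)=\langle u(r\omega)\rangle$. This function is radial and Lipschitz, and it has mean zero on $\Omega$. Testing (12) with $z$ gives

$$\int f(u)z=\int\nabla u\cdot\nabla z=\int|\nabla z|^2 .$$

Fix $r\in(a,1)$. By Lemmas 5 and 6, Proposition 7 applies to $v(\omega)=u(r\omega)+z(r)$ with $\Phi=U(r,\cdot)$. Here $\langle v\rangle=2z(r)$. Combining (5) with convexity, we obtain on the sphere of radius $r$

$$\langle|u|^q\rangle+qz\langle f(u)\rangle\le\langle|u+z|^q\rangle\le\langle|U|^q\rangle+\frac{4\kappa z^2}W. \tag{14}$$

Integrating over $\Omega$ and applying Proposition 10 gives

$$\int|u|^q+q\int|\nabla z|^2\le\int|U|^q+0.99\,q\int|\nabla z|^2 .$$

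By (13), it follows that $z\equiv0$ and $\int|u|^q=\int|U|^q$. In particular $\varphi(u)=\varphi(U)$, so every $U_e$ is a minimizer.

It remains to identify $u$. Now (14) is an equality for every $r$, and $\langle v\rangle=0$. By the last part of Proposition 7, equality holds in (3) for some $\omega\ne\omega'$. By Lemma 5, $u-u\circ R_e=2U_e$ for some $e$.

Thus $u-U_e$ is even under $R_e$, while $U_e$ is odd. Their gradients are orthogonal in $L^2$, so

$$\int|\nabla(u-U_e)|^2=\int|\nabla u|^2-\int|\nabla U_e|^2=\int|u|^q-\int|U|^q=0 .$$

Both functions have mean zero, so $u=U_e$. ∎

**Proof of Theorem 2.** For $0\ne v\in\mathcal H$,

$$\min_{b>0}\varphi(bv)=-\Big(\frac1q-\frac12\Big)\Big(\frac{\|v\|_q}{\|\nabla v\|_2}\Big)^{2q/(2-q)}.$$

By Proposition 11, the quotient $\|v\|_q/\|\nabla v\|_2$ is maximal on $\mathcal H\setminus\{0\}$ exactly at the nonzero multiples of the functions $U_e$. Since $\|\nabla U\|_2^2=\|U\|_q^q$, the maximum is $\|U\|_q^{1-q/2}$. ∎

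**Proof of Theorem 1.** Let $v\in\mathcal N$. Then $\|v\|_q\le\|v-v_\Omega\|_q$, so Proposition 11 gives

$$\varphi(v)\ge\varphi(v-v_\Omega)\ge\varphi(U).$$

Each $U_e$ belongs to $\mathcal N$ and attains this bound.

Conversely, equality forces $v=U_e+c$ with $\|U_e+c\|_q=\|U_e\|_q$. For $q>1$, strict convexity gives $c=0$. For $q=1$, oddness gives $\|U_e+c\|_1=\int\max\{|U_e|,|c|\}$. This exceeds $\|U_e\|_1$ when $c\ne0$, because $U_e$ is continuous and vanishes on $\{x\cdot e=0\}$. So $v=U_e$.

All solutions of (1) lie in $\mathcal N$, so the functions $U_e$ are exactly the least energy solutions. The statements about the zero set and the nodal domains follow from (2) and the connectedness of $\Omega_e^+$. ∎

**Proof of Corollary 3.** Write $x_1=r\sin\phi$, so that $\operatorname{sgn}x_1=\frac4\pi\sum_{l\text{ odd}}l^{-1}\sin l\phi$. Solving the Neumann problem term by term gives

$$U=\frac4\pi\sum_{l\text{ odd}}\frac{r^2-\frac2lr^l}{l(l^2-4)}\sin l\phi .$$

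Consequently

$$\|U\|_1=\int U\operatorname{sgn}x_1=\frac4\pi\sum_{l\text{ odd}}\frac{l+4}{l^3(l+2)^2}.$$

The summand equals

$$\frac1{l^3}-\frac3{4l^2}-\frac1{4(l+2)^2}+\frac12\Big(\frac1l-\frac1{l+2}\Big).$$

Its sum over odd $l\ge1$ is $\frac18(7\zeta(3)+6-\pi^2)$. The corollary follows from Theorems 1 and 2, since $\varphi(U)=-\frac12\|U\|_1$. ∎
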